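\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\title{Equivariant Morita equivalences between quantum homogeneous spaces of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
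\noindent Let $G$ be a simply connected compact semisimple Lie group of any type, and let $0<q<1$. We classify the quantum homogeneous spaces of $G_q$ which have the fusion rules of a connected subgroup of maximal rank, up to isomorphism and up to equivariant Morita equivalence, and we compute their equivariant Picard groups. We also classify the corresponding module categories without assuming unitarity. The main step recovers an action of a deformed quantized enveloping algebra from an abstract module category.
\end{abstract}

\noindent AMS \emph{Mathematics subject classification}: 17B37, 18M15, 46L67

\section*{Introduction}

The Podle\'s spheres \cite{Pod} are quantum homogeneous spaces of $SU_q(2)$, indexed by a parameter $x\in[0,\infty]$. De Commer \cite{DC1} proved that this family is closed under equivariant Morita equivalence, and that the class of $x$ consists of the numbers $|x+m|$ with $m\in\Z$. We prove the analogous theorem for the $q$-deformation $G_q$ of any simply connected compact semisimple group $G$, with the circle in $SU(2)$ replaced by any connected subgroup of maximal rank. The root-theoretic notation is standard and is listed after the Introduction.

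The equivariant Hilbert modules over a quantum homogeneous space form a module category over $\cC=\mathrm{Rep}(G_q)$. Our only hypothesis concerns the fusion rules of this category.

\begin{Def}
Let $\Phi\subseteq R$ be a root subsystem, and let $X\subseteq\fa$ be a coset of $P$ on which the coroots of $\Phi$ take integer values. Put
\[D_\Phi=\{x\in\fa\mid (x,\beta)>0\textrm{ for all }\beta\in\Phi^+\},\qquad X^+=X\cap D_\Phi.\]
A semisimple $\cC$-module category has \emph{type $(\Phi,X)$} if its simple objects can be labelled as $M_x$, $x\in X^+$, in such a way that
\begin{equation}\label{EqFus}
\dim\Hom(M_y,V\otimes M_x)=\sum_{w\in W_\Phi}\det(w)\dim V[y-wx]\qquad(V\in\cC).
\end{equation}
A quantum homogeneous space has \emph{connected maximal rank} if its module category has some type $(\Phi,X)$.
\end{Def}

If $H\subseteq G$ is connected of maximal rank with root system $\Phi$, and $X$ contains the half sum of $\Phi^+$, then \eqref{EqFus} is the rule for tensoring representations of $H$ with those of $G$. Other cosets $X$ account for projective representations of $H$.

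For $\chi\in\C^I$ and $\gamma=\sum n_i\alpha_i\in Q^+$, put $\chi^\gamma=\prod\chi_i^{n_i}$, with $0^0=1$. The \emph{support} of $\chi$ is $J=\{i\mid\chi_i\neq0\}$. The elements with support $J$ are the characters of $\Z R_J$, so $W_J$ acts on them.

\begin{Theorem}\label{Theo1}
Call $(\eps,x)\in\{-1,0,1\}^I\times\fa$ \emph{admissible} if $(x,\alpha^\vee)$ is a positive integer for every $\alpha\in R^+$ with $\eps^\alpha=1$. Each admissible pair determines a quantum homogeneous space $\X(\eps,x)$ of $G_q$, and the following hold.
\begin{enumerate}
\item A quantum homogeneous space of $G_q$ has connected maximal rank iff it is isomorphic to some $\X(\eps,x)$. In particular, the family is closed under equivariant Morita equivalence.
\item $\X(\eps,x)$ and $\X(\eps',x')$ are equivariantly Morita equivalent iff $\eps$ and $\eps'$ have the same support $J$ and there is $w\in W_J$ with
\[\eps'=w\eps\qquad\textrm{and}\qquad x'-wx\in P+R_J^\perp.\]
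They are isomorphic iff the same holds with $x'-wx\in R_J^\perp$.
\end{enumerate}
\end{Theorem}

\noindent\emph{Remarks:}
\begin{enumerate}
\item For $SU(2)$, the value $\eps=0$ gives the standard Podle\'s sphere and $\eps=1$ gives the matrix algebras. The value $\eps=-1$ gives the other Podle\'s spheres, with $|(x,\alpha^\vee)|$ as the parameter of \cite{DC1}.
\item The space $\X(\eps,x)$ has $\Phi^+=\{\alpha\in R^+\mid\eps^\alpha=1\}$. So the subgroups $H$ which occur are the connected fixed groups of inner automorphisms of order at most two of Levi subgroups. For instance, no quantum homogeneous space has the fusion rules of $SU(3)\subseteq G_2$.
\item The fusion rules of the maximal torus occur when $\eps=-1$ on a set $J$ of pairwise non-adjacent nodes and $\eps=0$ elsewhere. The Morita invariants are then $J$ and the numbers $(x,\alpha_j^\vee)$, $j\in J$, each taken modulo $\Z$ and up to sign.
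\end{enumerate}

We deduce Theorem \ref{Theo1} from a classification in which no unitarity is assumed. Call $\chi\in\C^I$ \emph{normalized} if $|\chi_i|\in\{0,1\}$ for all $i$. For normalized $\chi$ with support $J$, and $X\in\fa/P$, define the root subsystem
\[\Phi(\chi,X)=\{\alpha\in R_J\mid\chi^\alpha=1,\ (X,\alpha^\vee)\subseteq\Z\}.\]

\begin{Theorem}\label{Theo2}
Each such pair $(\chi,X)$ determines a module category $\cM(\chi,X)$ of type $(\Phi(\chi,X),X)$, and the following hold.
\begin{enumerate}
\item Every module category of type $(\Phi,X)$ is equivalent to some $\cM(\chi,X')$ with $\Phi(\chi,X')$ conjugate to $\Phi$ under $W$.
\item $\cM(\chi,X)$ and $\cM(\chi',X')$ are equivalent iff $\chi$ and $\chi'$ have the same support $J$, and $\chi'=w\chi$, $X'=wX+\zeta$ for some $w\in W_J$ and $\zeta\in R_J^\perp$.
\item $\cM(\chi,X)$ is equivalent to a module C$^*$-category iff $\chi$ is real and $\Phi(\chi,X)=\{\alpha\in R_J\mid\chi^\alpha=1\}$.
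\end{enumerate}
\end{Theorem}

All quantum homogeneous spaces of $SU_q(2)$ were classified by De Commer and Yamashita \cite{DY2}. In higher rank, the closest result is due to Hoshino \cite{Hos}. For Levi subgroups in all types, he constructs module categories from parabolic Verma modules and decides when they are unitarizable. He proves that they exhaust the possibilities \emph{in type A}, by using generating morphisms for $\mathrm{Rep}\,U_q(\mathfrak{sl}_n)$. Our theorems remove both the restriction to type A and the restriction to Levi subgroups. For non-Levi subgroups of classical groups, Mudrov \cite{Mud} constructed categories of highest weight modules which are semisimple for almost all $q$. Quantizations of symmetric spaces over formal power series are classified in \cite{DNTY}.

We do not treat disconnected subgroups, such as the one behind the quantum projective plane in \cite{DC1}. We also work only over $\C$ with $0<q<1$, whereas the algebraic part of \cite{Hos} allows other fields. At the end of the paper we show that the hypothesis on fusion rules cannot be weakened to a hypothesis on the spectral decomposition, as in \cite{Pod}.

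The proof runs as follows. The categories $\cM(\chi,X)$ consist of simple highest weight modules over a deformation of $U_q(\mathfrak g)$. These deformations generalize the algebra $U_q(-,+)$ of \cite{DC1} and are taken from \cite{DC2,DN}; their unitary highest weight modules in type A are studied in \cite{DM}. From an abstract module category we build a functor to vector spaces as a limit of multiplicity spaces, an idea which goes back to \cite{KL,NT}. The operators $E_i$ act on this functor automatically. The operators $F_i$ exist as soon as certain diagonal entries of the braiding are non-zero. A duality argument in rank two shows that this can always be arranged by a change of Weyl chamber. A comparison of characters then identifies the category.

The \emph{first section} collects preliminaries. The \emph{second section} constructs the categories $\cM(\chi,X)$ and decides their unitarity. The \emph{third section} shows that there are no others. The \emph{fourth section} determines the equivalences between them, proves the two theorems, and computes the equivariant Picard groups.

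\section*{Notations}

We write $R\supseteq R^+\supseteq\{\alpha_i\}_{i\in I}$ for the roots, positive roots and simple roots of $G$, and $W$ for the Weyl group. The weight lattice is $P$, with dominant weights $P^+$ and fundamental weights $\omega_i$, and $\rho=\sum\omega_i$. The space $\fa=P\otimes\mathbb R$ carries the invariant inner product for which the short roots of each simple factor have squared length $2$. We put
\[q_\alpha=q^{(\alpha,\alpha)/2},\qquad d_\alpha=q_\alpha^{-1}-q_\alpha,\qquad q_i=q_{\alpha_i},\qquad\lambda_i=(\lambda,\alpha_i^\vee).\]
We write $\mu\leq\nu$ if $\nu-\mu\in Q^+=\sum\mathbb N\alpha_i$, and $\cP$ for Kostant's partition function. A root subsystem is a subset $\Phi\subseteq R$, possibly empty, which is stable under its own reflections. It has Weyl group $W_\Phi$ and positive system $\Phi^+=\Phi\cap R^+$. The subsystem generated by $J\subseteq I$ is $R_J$, with Weyl group $W_J$.

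For $U=U_q(\mathfrak g)$ we use the conventions of \cite{Jan2}:
\begin{equation}\label{EqCop}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{equation}
The $^*$-structure is $K_i^*=K_i$, $E_i^*=F_iK_i$. We identify $\cC$ with the category of finite-dimensional type 1 modules, and write $V[\mu]$ for weight spaces. For $\lambda\in P$, the irreducible module with extremal weight $\lambda$ is $V(\lambda)$. If $\lambda\in P^+$, we fix a highest weight vector $v_\lambda$. A dominant weight $\lambda$ is \emph{large} if all $\lambda_i$ are. A \emph{singular vector} is a weight vector killed by all $E_i$. In a module with highest weight $\mu$, the space of weight $\mu-\gamma$ is said to have \emph{depth} $\gamma$.

\section{Preliminaries}

\subsection{Quantum homogeneous spaces}\label{SubTK}

A quantum homogeneous space is a unital C$^*$-algebra with an ergodic action of $G_q$, on the side for which its finitely generated equivariant Hilbert modules form a left $\cC$-module category. We use the duality theorem of \cite{DY1,Nes}. It states that isomorphism classes of quantum homogeneous spaces correspond to unitary equivalence classes of connected semisimple module C$^*$-categories with a distinguished simple object. Equivariant equivalence bimodules correspond to unitary equivalences of module categories, which need not preserve that object.

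Any equivalence between two such module categories can be made unitary without changing its effect on simple objects (compare \cite{Reu}). Indeed, identify the underlying C$^*$-categories accordingly. The two actions are then unitary tensor functors related by a monoidal isomorphism $g$. The automorphism $g^*g$ is positive and monoidal, hence so is $|g|$, and $g|g|^{-1}$ is unitary and monoidal. Likewise, isomorphic unitary equivalences are unitarily isomorphic.

\subsection{Fusion rules}\label{SubFus}

Let $\cM$ have type $(\Phi,X)$. We call $x\in X^+$ \emph{deep} if its distance to the boundary of $D_\Phi$ exceeds a constant depending on the finitely many modules under consideration. If $\Phi=\emptyset$, every point is deep.

\begin{Lem}\label{LemFus} Let $x,y\in X^+$.
\begin{enumerate}
\item If $x$ is deep, then $V\otimes M_x\cong\bigoplus_\mu V[\mu]\otimes M_{x+\mu}$.
\item For $\lambda\in P^+$, the object $M_{x+\lambda}$ occurs once in $V(\lambda)\otimes M_x$, and every summand $M_z$ has $z\leq x+\lambda$.
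\item Among the $V(\lambda)$ with $M_y\subseteq V(\lambda)\otimes M_x$, the unique one with minimal $|\lambda|$ is $V(y-x)$.
\item For $\mu\in X$ and large $\lambda$, the dimension of $\Hom(M_{\mu+\lambda},V(\lambda)\otimes M_x)$ is
\[n_x(\mu):=\sum_{w\in W_\Phi}\det(w)\cP(wx-\mu).\]
\end{enumerate}
\end{Lem}

\begin{proof}
For a reduced expression $w=s_{\beta_1}\cdots s_{\beta_l}$ in $W_\Phi$, we have
\begin{equation}\label{EqRed}
x-wx=\sum_k(x,\beta_k^\vee)\,s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k,
\end{equation}
a combination of roots in $\Phi^+$ with positive integer coefficients. So for $w\neq1$ we have $wx<x$ and $|y-wx|^2-|y-x|^2=2(y,x-wx)>0$. Moreover, $|y-wx|$ is at least the distance from $x$ to the boundary of $D_\Phi$. The four claims now follow from \eqref{EqFus}, using $\dim V(\lambda)[\lambda-\gamma]=\cP(\gamma)$ for large $\lambda$.
\end{proof}

There are two ways to \emph{relabel} $\cM$. We can translate all labels by some $\zeta\perp\Phi$. We can also apply to all labels the element $w\in W$ which takes a given Weyl chamber $C\subseteq D_\Phi$ to the dominant chamber; the new type is $(w\Phi,wX)$.

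For every root $\alpha$ we have $(P,\alpha^\vee)=\Z$, and $P\cap\alpha^\perp$ is a full lattice in $\alpha^\perp$. This has two consequences.
\begin{itemize}
\item[(L1)] Let $\beta$ be a simple root of $\Phi^+$ and $n\in\Z$. There are points $x\in X$ with $(x,\beta^\vee)=n$ which are as large as we like on the other simple roots of $\Phi^+$. They are not covered by finitely many affine hyperplanes which are not parallel to $\beta^\perp$.
\item[(L2)] Let $\Psi\supsetneq\Phi$ be a root subsystem. There is $\alpha\in\Psi^+\setminus\Phi$ such that every value of $\alpha^\vee$ on $X$ is taken at arbitrarily deep points of $X^+$. Indeed, take a simple root $\alpha$ of $\Psi^+$ outside $\Phi$. The corresponding facet of $D_\Psi$ lies in $D_\Phi$.
\end{itemize}

\subsection{A coefficient of the braiding}

For deep $x$, the space $\Hom(M_y,V_n\otimes\cdots\otimes V_1\otimes M_x)$ is a direct sum indexed by \emph{paths}. These are sequences $(\mu_1,\ldots,\mu_n)$ with sum $y-x$, where $\mu_k$ is a weight of $V_k$. The summand of a path consists of the morphisms passing through the objects $M_{x+\mu_1+\cdots+\mu_k}$. It is a line if all $\mu_k$ have multiplicity one. A morphism of $\cC$ acting on some consecutive tensor factors changes only the corresponding steps.

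We use the braiding $c$ of \cite[Chapter 7]{Jan2}. For $v,v'$ of weights $\mu,\mu'$, it is
\[c(v\otimes v')=q^{-(\mu,\mu')}\Big(1+\sum_id_{\alpha_i}F_i\otimes E_i+\cdots\Big)(v'\otimes v).\]
Call $(\lambda,\alpha)\in P\times R$ a \emph{simple pair} if $(\lambda,\alpha^\vee)=1$ and $\lambda$ lies in the closure of a chamber having $\alpha$ as a simple root. Put $V=V(\lambda)$ and $\hat c=q^{(\lambda,\lambda-\alpha)}c_{V,V}$. If $\lambda\in P^+$ and $\alpha=\alpha_i$, then with $v=v_\lambda$,
\begin{equation}\label{EqBraid}
\hat c(v\otimes v)=q_i^{-1}v\otimes v,\quad\hat c(v\otimes F_iv)=F_iv\otimes v,\quad\hat c(F_iv\otimes v)=v\otimes F_iv+d_\alpha F_iv\otimes v.
\end{equation}
So for every simple pair, $\hat c$ is $q_\alpha^{-1}$ on $V(2\lambda)$ and $-q_\alpha$ on $V(2\lambda-\alpha)$.

For deep $x$, the plane $\Hom(M_{x+2\lambda-\alpha},V\otimes V\otimes M_x)$ is the sum of the lines of the paths $(\lambda,\lambda-\alpha)$ and $(\lambda-\alpha,\lambda)$. The operator $\hat c$ acts on it with eigenvalues $q_\alpha^{-1}$ and $-q_\alpha$.

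\begin{Def} We denote by $b(\lambda,\alpha;x)$ the diagonal entry of $\hat c$ at the path $(\lambda-\alpha,\lambda)$.\end{Def}

These numbers are preserved by equivalences of module categories. The other diagonal entry belongs to the simple pair $(\lambda-\alpha,-\alpha)$, so taking the trace gives
\begin{equation}\label{EqSum}
b(\lambda,\alpha;x)+b(\lambda-\alpha,-\alpha;x)=d_\alpha\neq0.
\end{equation}

\section{The categories $\cM(\chi,X)$}

\subsection{Highest weight modules}

Let $\chi\in\C^I$ and $X\in\fa/P$. A \emph{$\chi$-module} is an $X$-graded vector space, with finite-dimensional weight spaces and weights bounded above, equipped with operators $E_i,F_i$ of degrees $\pm\alpha_i$ such that
\begin{equation}\label{EqCom}
[E_i,F_j]=\delta_{ij}\frac{\chi_iK_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{equation}
Here $K_i$ acts as $q^{(\mu,\alpha_i)}$ in weight $\mu$. If $V\in\cC$ and $Z$ is a $\chi$-module, then \eqref{EqCop} makes $V\otimes Z$ a $\chi$-module. Let $\cO_\chi$ be the category of $\chi$-modules of finite length in which the $E_i$ and the $F_i$ satisfy the quantum Serre relations.

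The \emph{shift} by $\zeta$ adds $\zeta$ to all weights and replaces $F_i$ by $q^{-(\zeta,\alpha_i)}F_i$. It commutes with tensoring by $V$, and changes $\chi_i$ into $\chi_iq^{-2(\zeta,\alpha_i)}$. If all $\chi_i$ are non-zero, a shift by a complex $\zeta$ turns the objects of $\cO_\chi$ into ordinary $U$-modules.

Let $Z_\chi(x)$ be the Verma module of highest weight $x-\rho$. Its underlying space is the subalgebra $U^-$ generated by the $F_i$, which act by left multiplication. The $E_i$ depend polynomially on $\chi$, so the module exists for all $\chi$. Its simple quotient $L_\chi(x)$ is the only simple $\chi$-module of that highest weight. We write
\[z\to z-n\alpha\qquad\textrm{if }\alpha\in R^+,\ n\in\Z_{>0},\ \chi^\alpha q^{2(z,\alpha)}=q_\alpha^{2n}.\]

\begin{Lem}\label{LemBGG}
The module $Z_\chi(x)$ has finite length. Its composition factors are of the form $L_\chi(y)$, with $y$ reached from $x$ by a chain of arrows. If $x\to y$, then $Z_\chi(y)$ embeds in $Z_\chi(x)$.
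\end{Lem}

\begin{proof}
If all $\chi_i$ are non-zero, this is a shift of the theorems of Verma and Bernstein--Gelfand--Gelfand for $U$; see \cite[Chapter 5]{VY} or \cite[Chapter 4]{Jos}.

For the general case we use the Casimir operator $\Omega$ of \cite[6.1]{Lus}. It is $1$ plus a sum of terms $fK_\nu e$, with $f$ and $e$ polynomials in the $F_i$ and the $E_i$ of degrees $-\nu$ and $\nu>0$. Such terms are unchanged by shifts. Hence, by \cite[6.1.7]{Lus}, $\Omega$ acts at depth $\gamma$ of $Z_\chi(x)$ as $\chi^\gamma q^{2(x,\gamma)-(\gamma,\gamma)}$. This identity is polynomial in $\chi$, so it holds for all $\chi$. Since $\Omega$ fixes singular vectors, a quotient of a Verma module can have them only at depths $\gamma\in\Z R_J$, where $J$ is the support of $\chi$.

The part $Z_J\subseteq Z_\chi(x)$ of depth in $\Z R_J$ is a Verma module for the Levi subalgebra of $J$, to which the first case applies. It is killed by the $E_i$ with $i\notin J$, which gives the embeddings. Take a composition series $(Z_k)$ of $Z_J$. Then $U^-Z_k/U^-Z_{k-1}$ is a highest weight module whose singular vectors all lie in the simple module $Z_k/Z_{k-1}$. It is therefore simple.
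\end{proof}

For the rest of this section, $\chi$ is normalized and $\Phi=\Phi(\chi,X)$. The arrows are then $z\to s_\alpha z$ with $\alpha\in\Phi^+$ and $(z,\alpha^\vee)>0$. We often drop the index $\chi$.

The category $\cO_\chi$ has the usual duality, which exchanges $E_i$ and $F_i$ and fixes simple modules. If $L(x)$ and $L(y)$ have a non-split extension, then it or its dual is a quotient of a Verma module. So $\cO_\chi$ is a direct sum of \emph{blocks} indexed by the $W_\Phi$-orbits in $X$. It is stable under tensoring by $V$, as $V\otimes Z(x)$ has a filtration with subquotients $V[\mu]\otimes Z(x+\mu)$.

\begin{Prop}\label{PropEx} Let $x,y\in X^+$.
\begin{enumerate}
\item The singular vectors of weight $y-\rho$ form an exact functor on $\cO_\chi$. For $Z\in\cO_\chi$, this space has dimension $[Z:L(y)]$.
\item $\dim L(x)[\mu-\rho]=n_x(\mu)$ for all $\mu\in X$.
\item The finite direct sums of the $L(x)$, $x\in X^+$, form a module category $\cM(\chi,X)$ of type $(\Phi,X)$.
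\end{enumerate}
\end{Prop}

\begin{proof}
1. In the block of $y$ all weights are $\leq y-\rho$, and $L(y)$ is the only simple module containing that weight. So the space in question is the weight space at $y-\rho$ of the block component.

2. We use the translation argument of \cite{Jan1}. By Lemma \ref{LemBGG}, $\ch L(x)=\sum_{w\in W_\Phi}c_w\ch Z(wx)$ with $c_1=1$. Let $\beta$ be a simple root of $\Phi^+$. By (L1), choose $x'\in X$ which vanishes on $\beta$ and is positive on the other simple roots. Let $\mathcal T$ be tensoring by $V(x'-x)$ followed by projection onto the block of $x'$.

For $w,w'\in W_\Phi$ we have $|w'x'-wx|\geq|x'-x|$, with equality only if $w'x'=wx'$. Hence $\ch\mathcal TZ(wx)=\ch Z(wx')$. So $\mathcal T$ kills $Z(x)/Z(s_\beta x)$, and therefore its quotient $L(x)$. This gives $\sum_wc_w\ch Z(wx')=0$, that is, $c_{ws_\beta}=-c_w$. Thus $c_w=\det w$.

3. Expand the anti-invariant element $\ch V\cdot\sum_w\det(w)e^{wx}$ in alternating sums. By 2, the composition factors of $V\otimes L(x)$ are the $L(y)$ with $y\in X^+$, with the multiplicities \eqref{EqFus}. They lie in distinct blocks. By 1, each block component is generated by singular vectors, and so it is a direct sum of copies of $L(y)$.
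\end{proof}

\begin{Lem}\label{Lemb} In $\cM(\chi,X)$, for a simple pair $(\lambda,\alpha)$ and deep $x$,
\[b(\lambda,\alpha;x)=\begin{cases}d_\alpha\,(1-\chi^\alpha q^{2(x,\alpha)})^{-1}&\textrm{if }\alpha\in R_J,\\ d_\alpha&\textrm{if }\alpha\in R^+\setminus R_J,\\0&\textrm{if }-\alpha\in R^+\setminus R_J.\end{cases}\]
\end{Lem}

\begin{proof}
By \eqref{EqSum}, it suffices to prove the first formula for all $\alpha\in R^+$. Put $V=V(\lambda)$. For $z$ near $x$, the modules $Z(z)$ and $L(z)$ agree at all depths which enter the computation, by Lemma \ref{LemBGG}. Under this condition, for each weight vector $v\in V$ there is a unique singular vector in $V\otimes Z(z)$ whose coefficient at the highest weight vector of $Z(z)$ is $v$. It is given by the inverse of the Shapovalov form. So for fixed $x$, the two path vectors, and hence $b$, extend to rational functions on $\C^I$ which are regular at our $\chi$.

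It is therefore enough to check the formula on the Zariski dense set of points $\chi_i=q^{2(\nu-x,\alpha_i)}$, with $\nu\in P^+$ large. After a shift, we are computing in $V\otimes V\otimes V(\nu-\rho)$, where the standard argument for seminormal forms applies (see \cite{LR}).

For an extremal weight $\mu$ of $V$, the double braiding acts on $V(z+\mu-\rho)\subseteq V\otimes V(z-\rho)$ as a constant times $q^{-2(z,\mu)}$. Let $A_1$ be the double braiding of the inner $V$ with $V(\nu-\rho)$, and $A_2$ that of the outer $V$ with $V\otimes V(\nu-\rho)$. Then $A_2=cA_1c$. With $\tau=q^{2(\nu,\alpha)}=\chi^\alpha q^{2(x,\alpha)}$, this reads
\[\diag(\tau,1)=\hat c\,\diag(1,\tau)\,\hat c\]
in the basis $(\lambda,\lambda-\alpha)$, $(\lambda-\alpha,\lambda)$. Multiply on the right by $\hat c^{-1}=\hat c-d_\alpha$. The second diagonal entry gives $b-d_\alpha=b\tau$.
\end{proof}

\subsection{Unitarity}

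\begin{Prop}\label{PropUn}
$\cM(\chi,X)$ is equivalent to a module C$^*$-category iff $\chi$ is real and $\Phi$ equals $\Psi:=\{\alpha\in R_J\mid\chi^\alpha=1\}$.
\end{Prop}

\begin{proof}
In a module C$^*$-category, $\hat c$ is self-adjoint on the plane defining $b$, and the two path lines are orthogonal. So $b\in[-q_\alpha,q_\alpha^{-1}]$. By Lemma \ref{Lemb} for simple roots, $\chi$ is real. If $\Psi\neq\Phi$, then (L2) gives $\alpha\in\Psi^+$ and a deep $x$ with $0<(x,\alpha^\vee)<1$. But then $b>d_\alpha/(1-q_\alpha^2)=q_\alpha^{-1}$, which is impossible.

Conversely, assume that $\chi$ is real and $\Phi=\Psi$. For real parameters, a Verma module has a unique Hermitian form with $E_i^*=F_iK_i$ for which the highest weight vector has norm one. It depends polynomially on the parameter, is compatible with shifts, and descends to a non-degenerate form on the simple quotient. The product forms on tensor products with unitary $V$ are again invariant.

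We claim that $V\otimes L(x)$ is isometric to an orthogonal sum of modules $L(y)$, for all $x\in X^+$. Such sums then form the required module C$^*$-category. The claim passes to tensor products and summands of the modules $V$. So we may assume that $V$ is minuscule, or has as highest weight the short dominant root of a simple factor, since these modules form a faithful self-dual family. The squared lengths of two weights of $V$ then differ by at most $2$.

Different blocks are orthogonal, so the form is non-degenerate on the singular vectors of weight $y-\rho$ in $V\otimes L(x)$, for $y\in X^+$. We must show that it is positive there. We may assume that $y-x$ is a weight of $V$.

For $t\in[0,\infty]$, put $\chi(t)_i=\chi_iq^{2t(\rho,\alpha_i)}$, so that $\chi(\infty)=0$. Let $S_t$ be the space of singular vectors of weight $y-\rho$ in $V\otimes Z_{\chi(t)}(x)$. For finite $t$, a shift replaces the data by $\chi$, $x_t=x+t\rho$ and $y_t=y+t\rho$. The new root system $\Phi_t=\Phi(\chi,X+t\rho)$ lies in $\Psi=\Phi$, so $x_t$ and $y_t$ are strictly dominant for it. In particular, $L(y_t)$ occurs in no Verma module other than $Z(y_t)$. By Proposition \ref{PropEx}.1, $\dim S_t=\dim V[y-x]$ for all $t\in[0,\infty]$. Being kernels of constant dimension, the spaces $S_t$ vary continuously.

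The module $Z_0(x)$ is simple. Its form is the limit of the forms at the parameters $q^{2(\nu-x,\alpha_i)}$, with $\nu\in P^+$ large. These are positive semidefinite, since they come from the unitary modules $V(\nu-\rho)$. So the form on $S_\infty$ is positive definite.

Let $0<t<\infty$. By Proposition \ref{PropEx}.1, the form on $S_t$ is non-degenerate unless $L(y_t)$ occurs in $V\otimes L(wx_t)$ for some $w\neq1$ in $W_{\Phi_t}$. In that case it also occurs in $V\otimes Z(wx_t)$, so $y_t-wx_t$ is a weight of $V$. But by \eqref{EqRed} there is $\beta\in\Phi_t^+$ with
\[|y_t-wx_t|^2-|y-x|^2=2(y_t,x_t-wx_t)\geq(x_t,\beta^\vee)(y_t,\beta^\vee)(\beta,\beta)>2,\]
because $(x_t,\beta^\vee)>(x,\beta^\vee)\geq1$, and likewise for $y$. This is a contradiction.

So the form is positive definite on $S_t$ for $t>0$, and positive semidefinite on $S_0$. Finally, $S_0$ maps isometrically onto the singular vectors of weight $y-\rho$ in $V\otimes L(x)$.
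\end{proof}

\begin{Def}\label{DefX}
For admissible $(\eps,x)$, we let $\X(\eps,x)$ be the quantum homogeneous space associated with $\cM(\eps,x+P)$ and its simple object $L_\eps(x)$.
\end{Def}

\section{Reconstruction from the fusion rules}

In this section, $\cM$ is an arbitrary module category of type $(\Phi,X)$.

\subsection{A functor to vector spaces}

For $x\in X^+$ and $\eta\in P^+$, choose a non-zero morphism $s_\eta:M_{x+\eta}\to V(\eta)\otimes M_x$, and let $p_\eta$ be its left inverse. Let $\iota:V(\eta+\eta')\to V(\eta)\otimes V(\eta')$ send $v_{\eta+\eta'}$ to $v_\eta\otimes v_{\eta'}$. By Lemma \ref{LemFus}.2,
\begin{equation}\label{EqAss}
(1\otimes s_{\eta'})s_\eta=(\iota\otimes1)s_{\eta+\eta'}
\end{equation}
up to non-zero scalars. These scalars form a $2$-cocycle on the set $X^+$, ordered by $y-x\in P^+$. This ordered set is directed, so its nerve is contractible. We may thus rescale the $s_\eta$ so that \eqref{EqAss} holds exactly.

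For $m\in\cM$ and $y\in X^+$, let $\Gamma_y(m)$ be the locally finite $U$-module determined by
\[\Hom_U(V,\Gamma_y(m))=\Hom(V\otimes M_y,m).\]
It is spanned by elements $(g,v)$ with $g:V\otimes M_y\to m$ and $v\in V$. By duality, $\Gamma_y(V\otimes m)=V\otimes\Gamma_y(m)$, coherently in $V$. Put $a_\eta=(\mathrm{ev}\otimes1)(1\otimes s_\eta):V(\eta)^*\otimes M_{y+\eta}\to M_y$, and define $U$-linear products
\[\Gamma_y(m)\otimes V(\eta)^*\to\Gamma_{y+\eta}(m),\qquad(g,v)\cdot\xi=(g(1\otimes a_\eta),v\otimes\xi).\]
By \eqref{EqAss}, they are associative with respect to the maps $V(\eta)^*\otimes V(\eta')^*\to V(\eta+\eta')^*$ transposed to $\iota$. Define
\[N(m)=\Big(\bigoplus_{y\in X^+}\Gamma_y(m)\Big)\Big/\mathrm{span}\{\gamma\cdot\xi-\xi(v_\eta)\gamma\mid\eta\in P^+,\ \xi\in V(\eta)^*\}.\]
We grade $N(m)$ by giving $\Gamma_y(m)[\nu]$ the weight $y+\nu-\rho$. Since $(E_i\xi)(v_\eta)=0$, the operators $E_i$ descend to $N(m)$. So $N$ is a linear functor with $N(V\otimes m)=V\otimes N(m)$, coherently in $V$, and the $E_i$ act on this space by \eqref{EqCop}.

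Let $\one_y\in N(M_y)$ be the class of the identity of $M_y$. The class of $(g,v)$ is then $N(g)(v\otimes\one_y)$. The defining relations give
\begin{equation}\label{EqTop}
N(s_\eta)\one_{y+\eta}=v_\eta\otimes\one_y.
\end{equation}

\begin{Lem}\label{LemN} Let $x\in X^+$.
\begin{enumerate}
\item $N(m)$ is unchanged if, in its definition, $y$ is restricted to $X^++\rho$ and $\eta$ to $P^++\rho$.
\item $\dim N(M_x)[\mu-\rho]\leq n_x(\mu)$ for all $\mu\in X$, and $\one_x\neq0$.
\item The map $V(\eta)\to N(M_{x+\eta})$, $v\mapsto N(p_\eta)(v\otimes\one_x)$, is injective, commutes with the $E_i$, and sends $v_\eta$ to $\one_{x+\eta}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\xi_\lambda\in V(\lambda)^*$ be the lowest weight vector with $\xi_\lambda(v_\lambda)=1$. The lowest weight vectors of weight $-\lambda$ in $\Gamma_{\mu+\lambda}(m)$ form a copy of $\Hom(M_{\mu+\lambda},V(\lambda)\otimes m)$. They form a direct system in $\lambda$ under $\gamma\mapsto\gamma\cdot\xi_\eta$. We show that the natural map
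\begin{equation}\label{EqLim}
\varinjlim_\lambda\Hom(M_{\mu+\lambda},V(\lambda)\otimes m)\to N(m)[\mu-\rho]
\end{equation}
is bijective.

For $A\in\cC$ and large $\lambda$, evaluating the second leg at $v_\lambda$ is a bijection from the lowest weight vectors of weight $\nu-\lambda$ in $A\otimes V(\lambda)^*$ onto $A[\nu]$. Write $\gamma^\lambda$ for the preimage of $\gamma$. Given a weight vector $\gamma\in\Gamma_y(m)$, take a finite-dimensional submodule $A$ containing it. Let $\pi(\gamma)$ be the class in the direct limit of the image of $\gamma^\lambda$ in $\Gamma_{y+\lambda}(m)$.

The image of $\gamma^\lambda\otimes\xi_\eta$ in $A\otimes V(\lambda+\eta)^*$ is $\gamma^{\lambda+\eta}$, so $\pi(\gamma)$ does not depend on $\lambda$. For $\xi\in V(\eta)^*$, the image of $(\gamma\otimes\xi)^\lambda$ in $A\otimes V(\eta+\lambda)^*$ is $\xi(v_\eta)\gamma^{\eta+\lambda}$, so $\pi(\gamma\cdot\xi)=\xi(v_\eta)\pi(\gamma)$. Thus $\pi$ descends to $N(m)$. It is inverse to \eqref{EqLim}, because $\gamma$ and the image of $\gamma^\lambda$ have the same class in $N(m)$, and $\gamma^\lambda=\gamma\otimes\xi_\lambda$ when $\gamma$ is a lowest weight vector.

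The same argument works with the restricted $y$ and $\eta$, which proves 1. The bound in 2 follows from Lemma \ref{LemFus}.4. For $\mu=x$ and $m=M_x$, the terms of the direct system are the lines $\C s_\lambda$, and the transition maps send $s_\lambda$ to $s_{\lambda+\eta}$. So $\one_x\neq0$.

The map in 3 commutes with the $E_i$ because $E_i\one_x=0$, and it sends $v_\eta$ to $\one_{x+\eta}$ by \eqref{EqTop}. It is injective because every non-zero subspace of $V(\eta)$ stable under the $E_i$ contains $v_\eta$.
\end{proof}

\subsection{Regular simple roots}

Fix $i\in I$, and write $\alpha,E,F$ for $\alpha_i,E_i,F_i$. In this subsection, $\eta$ and $\eta'$ are dominant weights with $\eta_i,\eta'_i>0$.

By Lemma \ref{LemN}.2 and \eqref{EqRed}, the depth $\alpha$ part of $N(M_z)$ has dimension at most one. It is zero if $\alpha\in\Phi$ and $(z,\alpha^\vee)=1$. If $z\in X^++\omega_i$, then by Lemma \ref{LemN}.3 it is spanned by a vector $u_z$ with $Eu_z=\one_z$. For $y\in X^+$, define $\varphi(y,\eta)\in\C$ by
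\[N(s_\eta)u_{y+\eta}\in\varphi(y,\eta)\,Fv_\eta\otimes\one_y+v_\eta\otimes N(M_y).\]
If $y\in X^++\omega_i$, write the second term as $t(y,\eta)\,v_\eta\otimes u_y$.

Let $y\in X^+$ and $z=y+\eta'$. Apply \eqref{EqAss} to $u_{z+\eta}$, and compare the coefficients of $Fv_\eta\otimes v_{\eta'}\otimes\one_y$ and $v_\eta\otimes Fv_{\eta'}\otimes\one_y$. This gives
\begin{equation}\label{EqRec}
\varphi(z,\eta)=q^{-(\eta',\alpha)}\varphi(y,\eta+\eta'),\qquad t(z,\eta)\varphi(y,\eta')=\varphi(y,\eta+\eta').
\end{equation}
Applying $E$ to $N(s_\eta)u_{z+\eta}$ gives, with $[n]=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$,
\begin{equation}\label{EqE}
[\eta_i]\,\varphi(z,\eta)+q^{(\eta,\alpha)}t(z,\eta)=1.
\end{equation}
In particular, $\varphi(z,\eta)$ and $t(z,\eta)$ are not both zero. So the three numbers $\varphi(y,\eta')$, $\varphi(y,\eta+\eta')$ and $\varphi(z,\eta)$ are all zero or all non-zero. Since $X^+$ is directed, $\varphi$ vanishes either everywhere or nowhere. In the second case we call $\alpha_i$ \emph{regular}.

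\begin{Lem}\label{LemReg}
If $\alpha_i\in\Phi$, then $\alpha_i$ is regular. In all cases, $b(\lambda,\alpha_i;x)=q_i^{-1}\varphi(x,\lambda)$ for deep $x$ and $\lambda\in P^+$ with $\lambda_i=1$.
\end{Lem}

\begin{proof}
If $\alpha\in\Phi$, choose by (L1) a point $y\in X^+$ with $(y,\alpha^\vee)=1$. Then $N(M_y)$ is zero at depth $\alpha$. As $N(s_\eta)$ is injective, $\varphi(y,\eta)\neq0$.

For the second claim, put $v=v_\lambda$, $\varphi=\varphi(x,\lambda)$ and $t=t(x,\lambda)$. Consider the endomorphism $A=(1\otimes p_\lambda)(\hat c\otimes1)(1\otimes s_\lambda)$ of $V(\lambda)\otimes M_{x+\lambda}$. It is $q_i^{-1}$ on the summand $M_{x+2\lambda}$, and $d_\alpha-b$ on the summand $M_{x+2\lambda-\alpha}$. So the trace of $N(A)$ at depth $\alpha$ is $q_i^{-1}+d_\alpha-b$.

On the other hand, applying $E$ shows that $N(p_\lambda)$ sends $Fv\otimes\one_x$ to $u:=u_{x+\lambda}$, and $v\otimes u_x$ to $q_iu$. With $\one=\one_{x+\lambda}$, formula \eqref{EqBraid} gives
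\[N(A)(Fv\otimes\one)=d_\alpha Fv\otimes\one+v\otimes u,\qquad N(A)(v\otimes u)=\varphi\,Fv\otimes\one+t\,v\otimes u.\]
So the trace is $d_\alpha+t$. By \eqref{EqE}, $t=q_i^{-1}(1-\varphi)$, and the claim follows.
\end{proof}

\subsection{Choice of a Weyl chamber}

Let $C\subseteq D_\Phi$ be a Weyl chamber with a simple root $\alpha$. Call $(C,\alpha)$ \emph{bad} if $\alpha$ is not regular after the relabelling which makes $C$ dominant. By Lemma \ref{LemReg}, this forces $\alpha\notin\Phi$. It is equivalent to $b(\lambda,\alpha;x)=0$, for any one $\lambda\in P\cap\overline C$ with $(\lambda,\alpha^\vee)=1$ and any one deep $x$.

\begin{Lem}\label{LemWall}
If $\alpha\notin\Phi$ is a simple root of two chambers $C,C'\subseteq D_\Phi$, then $(C,\alpha)$ is bad iff $(C',\alpha)$ is bad.
\end{Lem}

\begin{proof}
The facets of $C$ and $C'$ in $\alpha^\perp$ lie in the convex set $\alpha^\perp\cap D_\Phi$. Joining them by a generic segment, we reduce to the case where they are distinct and share a face of codimension two. After relabelling, $C$ is dominant, $\alpha=\alpha_i$, and the face is cut out by $\alpha_i$ and $\alpha_j$. Then $C'=s_\alpha w_{ij}C$, with $w_{ij}$ the longest element of $W_{\{i,j\}}$.

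Let $\lambda=\omega_i$, and let $\kappa$ be a large multiple of $\sum_{k\neq i,j}\omega_k$. Then $\kappa-\lambda\in w_{ij}\overline C$. So $\lambda':=\kappa-\lambda+\alpha$ lies in $\overline{C'}$, and $(\lambda',\alpha^\vee)=1$. Put
\[V=V(\lambda),\qquad V'=V(\lambda'),\qquad V''=V(\kappa).\]

For a tensor product $A$ of irreducible modules, let $A^t$ be its \emph{top layer}: the sum of the weight spaces whose weight is congruent to the highest one modulo $\Z\alpha_i+\Z\alpha_j$. It is a module over the rank two quantized enveloping algebra $U_{ij}$, and $(A\otimes B)^t=A^t\otimes B^t$.

Suppose that the highest weights of $A$ and $B$ are congruent. The $U_{ij}$-singular vectors of $A^t$ and $B^t$ are singular for $U$. So every $U_{ij}$-morphism $A^t\to B^t$ extends to a morphism $A\to B$. The extension is unique up to morphisms factoring through components with no weight in the top layer. Such components do not contribute to paths whose total weight lies in the top layer. Hence $U_{ij}$-morphisms act on the spaces of these paths, compatibly with composition and tensor products. The braidings $c_{V,V}$ and $c_{V',V'}$ restrict on top layers to non-zero multiples of the braidings of $U_{ij}$.

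As $U_{ij}$-modules, $V''^t$ is trivial, and $V'^t$ is dual to the irreducible module $V^t$. Let $r:V''^t\to V'^t\otimes V^t$ and $r':V^t\otimes V'^t\to V''^t$ be the coevaluation and evaluation. The composite
\[(r'\otimes1)(1\otimes r):V^t\otimes V''^t\to V''^t\otimes V^t\]
is an isomorphism. For $\mu\in\{\lambda,\lambda-\alpha\}$, it therefore maps the line of the path $(\kappa,\mu)$ onto that of $(\mu,\kappa)$. As $r'\otimes1$ does not change the first step, $r$ has a non-zero coefficient at the path $(\mu,\kappa-\mu)$, from every deep starting point.

Let $\sigma:V''^t\otimes V'^t\to V'^t\otimes V''^t$ be the flip, and put
\[r_2=(1\otimes r\otimes1)(\sigma\otimes1)(1\otimes r):V''^t\otimes V''^t\to V'^t\otimes V'^t\otimes V^t\otimes V^t.\]
This is the nested coevaluation. The transpose of a braiding is the braiding of the duals, so for some non-zero scalar $z$,
\begin{equation}\label{EqTr}
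(c_{V',V'}\otimes1\otimes1)r_2=z\,(1\otimes1\otimes c_{V,V})r_2.
\end{equation}

Apply $r_2$ to the path $(\kappa,\kappa)$ from a deep point $x$. By construction, the result is supported on paths of the form $(\mu_1,\mu_2,\kappa-\mu_2,\kappa-\mu_1)$. Its coefficient at
\[(\lambda-\alpha,\ \lambda,\ \kappa-\lambda,\ \kappa-\lambda+\alpha)=(\lambda-\alpha,\ \lambda,\ \lambda'-\alpha,\ \lambda')\]
is non-zero. Compare the coefficients of this path on the two sides of \eqref{EqTr}. On the support, the first two steps and the last two steps determine each other, so only diagonal entries of the braidings contribute. We find that $b(\lambda',\alpha;x+2\lambda-\alpha)$ is a non-zero multiple of $b(\lambda,\alpha;x)$.
\end{proof}

\begin{Prop}\label{PropCh} After a relabelling, all simple roots are regular.\end{Prop}

\begin{proof}
Call a root $\alpha$ bad if $(C,\alpha)$ is bad for some chamber $C\subseteq D_\Phi$. In that case $s_\alpha C\subseteq D_\Phi$, and $(s_\alpha C,-\alpha)$ is not bad by \eqref{EqSum}. By Lemma \ref{LemWall}, the root $-\alpha$ is then not bad.

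Choose a chamber $C\subseteq D_\Phi$ on which the number of positive bad roots is minimal. If $(C,\alpha)$ were bad, then $s_\alpha C$ would have one fewer. So the relabelling which makes $C$ dominant works.
\end{proof}

\subsection{Identification of the category}

\begin{Lem}\label{LemF}
If all simple roots are regular, then for some $\chi\in\C^I$ the functor $N$ lifts to a module functor from $\cM$ to $\chi$-modules.
\end{Lem}

\begin{proof}
Fix $i$, and put $k(y)=q^{(y-\rho,\alpha_i)}$ and $e(y,\eta)=(k(y)\varphi(y,\eta))^{-1}$. For $z=y+\eta'$, the identities \eqref{EqRec} give $e(y,\eta')=t(z,\eta)e(z,\eta)$. So $e(y,\eta')$ depends only on $z$, and we denote it by $e(z)$. Thus
\[e(z+\eta)\varphi(z,\eta)=k(z)^{-1},\qquad e(z+\eta)t(z,\eta)=e(z).\]
For the vectors $f_z=e(z)u_z$, this says that
\begin{equation}\label{Eqf}
N(s_\eta)f_{z+\eta}=F_iv_\eta\otimes K_i^{-1}\one_z+v_\eta\otimes f_z.
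\end{equation}
By \eqref{EqE}, we also have $e(z+\eta)=[\eta_i]k(z)^{-1}+q^{(\eta,\alpha_i)}e(z)$. Hence the number $\chi_i$ defined by
\begin{equation}\label{Eqchi}
e(z)=\frac{\chi_ik(z)-k(z)^{-1}}{q_i-q_i^{-1}}
\end{equation}
is the same for $z$ and $z+\eta$, and so it is independent of $z$.

For $y\in X^++\rho$, define $\tilde F_i:\Gamma_y(m)\to N(m)$ by
\[\tilde F_i(g,v)=N(g)\big(F_iv\otimes K_i^{-1}\one_y+v\otimes f_y\big).\]
Let $\eta\in P^++\rho$ and $\xi\in V(\eta)^*$. By \eqref{EqTop}, \eqref{Eqf} and the definition of $a_\eta$,
\begin{align*}
\tilde F_i((g,v)\cdot\xi)&=N(g)(1\otimes\mathrm{ev}\otimes1)\big(F_i(v\otimes\xi\otimes v_\eta)\otimes K_i^{-1}\one_y+v\otimes\xi\otimes v_\eta\otimes f_y\big)\\
&=\xi(v_\eta)\tilde F_i(g,v),
\end{align*}
since $\mathrm{ev}$ is $U$-linear. By Lemma \ref{LemN}.1, $\tilde F_i$ descends to an operator $F_i$ on $N(m)$. By construction, it is natural in $m$, acts on $N(V\otimes m)$ by \eqref{EqCop}, and sends $\one_y$ to $f_y$.

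Let $B_{ij}$ be the difference of the two sides of \eqref{EqCom} on $N(m)$. It is natural in $m$, and by \eqref{EqCop} it acts on $V\otimes N(m)$ as $K_i\otimes B_{ij}$. It kills $\one_y$ for $y\in X^++\rho$: for $i\neq j$ by a consideration of weights, and for $i=j$ by \eqref{Eqchi}. The vectors $N(g)(v\otimes\one_y)$ span $N(m)$, so $B_{ij}=0$.
\end{proof}

We have not checked the Serre relations for the $F_i$. They are not used in the next proof, and they follow from it.

\begin{Prop}\label{PropRec}
If all simple roots are regular, there are a normalized $\chi$ and $\zeta\perp\Phi$ such that $\Phi=\Phi(\chi,X+\zeta)$, and such that a shift of $N$ is an equivalence $\cM\to\cM(\chi,X+\zeta)$ sending $M_x$ to $L_\chi(x+\zeta)$.
\end{Prop}

\begin{proof}
Take $\chi$ from Lemma \ref{LemF}. Since $\one_x$ is a non-zero singular vector, $L_\chi(x)$ is a subquotient of $N(M_x)$. Therefore
\begin{equation}\label{EqBound}
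\dim L_\chi(x)[\mu-\rho]\leq\dim N(M_x)[\mu-\rho]\leq n_x(\mu).
\end{equation}

We first show that $\chi^\beta=1$ for every simple root $\beta$ of $\Phi^+$. Take $x$ as in (L1) with $(x,\beta^\vee)=1$. By \eqref{EqRed}, $n_x(x-\beta)=\cP(\beta)-1$. So $Z_\chi(x)$ and $L_\chi(x)$ differ at depth $\beta$. By Lemma \ref{LemBGG}, there is an arrow $x\to x-n\alpha$ with $n\alpha\leq\beta$. Each of these finitely many conditions confines $x$ to an affine hyperplane parallel to $\alpha^\perp$. By (L1), for some $x$ we must have $\alpha=\beta$ and $n=1$. This gives $\chi^\beta=1$.

Choose $\zeta\in\fa$ with $|\chi_i|=q^{2(\zeta,\alpha_i)}$ on the support of $\chi$. Then $\zeta\perp\Phi$. After shifting $N$ and translating the labels by $\zeta$, we may assume that $\chi$ is normalized. We then have $\Phi\subseteq\Psi:=\Phi(\chi,X)$.

Suppose that $\Psi\neq\Phi$, and take $\alpha$ as in (L2). Fix a large $\eta$, and then a deep $z=x+\eta$ with $x\in X^+$ and $(z,\alpha^\vee)=1$. At each depth $\gamma\leq\alpha$, the module $V(\eta)$ has dimension $\cP(\gamma)$, and $N(M_z)$ has dimension at most $\cP(\gamma)$. So the injection of Lemma \ref{LemN}.3 is bijective at these depths. Hence $N(M_z)$ has no singular vectors at depths $0<\gamma\leq\alpha$.

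Next, consider the map $N(M_z)\to V(\eta)$ which takes the coefficient of $\one_x$ after applying $N(s_\eta)$. It sends $\one_z$ to $v_\eta$, and intertwines each $F_i$ up to a non-zero scalar. So the submodule generated by $\one_z$ has dimension $\cP(\alpha)$ at depth $\alpha$. Its maximal proper submodule is zero at that depth, by the absence of singular vectors. Thus $L_\chi(z)$ has dimension $\cP(\alpha)$ at depth $\alpha$. This contradicts the embedding $Z_\chi(z-\alpha)\subseteq Z_\chi(z)$.

So $\Psi=\Phi$. By Proposition \ref{PropEx}.2, equality holds throughout \eqref{EqBound}, and $N(M_x)=L_\chi(x)$ for all $x\in X^+$. A linear functor between semisimple categories which is bijective on classes of simple objects is an equivalence.
\end{proof}

\section{Equivariant Morita equivalence}

\begin{Prop}\label{PropEq}
Let $\chi,\chi'$ be normalized, with supports $J,J'$. A bijection $f:X^+\to X'^+$ is induced by an equivalence $\cM(\chi,X)\to\cM(\chi',X')$ iff $J=J'$ and
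\[f(x)=wx+\zeta\qquad\textrm{with }w\in W_J,\quad w\chi=\chi',\quad\zeta\in R_J^\perp.\]
The equivalence is then unique up to isomorphism.
\end{Prop}

\begin{proof}
Suppose that $f$ comes from an equivalence. By Lemma \ref{LemFus}.3, $f(y)-f(x)\in W(y-x)$. So $f$ is an isometry, and extends to an affine isometry of $\fa$. Its linear part agrees on each element of $P=X^+-X^+$ with some element of $W$. As $P$ is not covered by finitely many proper subspaces, $f(x)=wx+\zeta$ for a single $w\in W$.

The equivalence matches $b(\lambda,\alpha;x)$ with $b(w\lambda,w\alpha;f(x))$. In Lemma \ref{Lemb}, the value in the first case is neither $0$ nor $d_\alpha$. So $w$ maps $R^+\setminus R_J$ onto $R^+\setminus R_{J'}$. The sum of the roots in $R^+\setminus R_J$ is dominant, with stabilizer $W_J$. Hence $J=J'$ and $w\in W_J$. For $\alpha\in R_J$ we then get $\chi'^{\,w\alpha}q^{2(\zeta,w\alpha)}=\chi^\alpha$. As $\chi$ and $\chi'$ are normalized, $\zeta\in R_J^\perp$ and $\chi'=w\chi$.

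Conversely, let $f$ have the stated form, and relabel $\cM(\chi,X)$ by $f$. Since $W_J$ preserves $R^+\setminus R_J$, the relabelled category has the same type and the same coefficients $b$ as $\cM(\chi',X')$. These coefficients are non-zero at the simple roots, so all simple roots are regular. Proposition \ref{PropRec} gives an equivalence with some $\cM(\chi'',X'+\zeta')$, which translates the labels by $\zeta'$. By the first part, $\chi''=\chi'$ and $\zeta'\in R_J^\perp$. Composing with the shift by $-\zeta'$ gives the required equivalence.

For uniqueness, let $\mathcal G$ be an autoequivalence of $\cM(\chi,X)$ with isomorphisms $\mathcal G(M_x)\cong M_x$. It multiplies the $s_\eta$ by scalars which form a $1$-cocycle on the directed set $X^+$. After rescaling the isomorphisms, $\mathcal G$ fixes all $s_\eta$. It then induces automorphisms of the $\Gamma_y(M_x)$ which commute with the products. These descend to graded automorphisms $\theta_x$ of $N(M_x)$ which fix $\one_x$, commute with the $E_i$, and satisfy
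\[N(\mathcal Gg)\theta_y=(1\otimes\theta_x)N(g)\qquad\textrm{for }g:M_y\to V\otimes M_x.\]
By Proposition \ref{PropRec}, $N(M_x)$ has no singular vectors of non-zero depth. Induction on the depth gives $\theta_x=1$. Since $N$ is faithful, $\mathcal Gg=g$ for all $g$, so $\mathcal G$ is isomorphic to the identity.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{Theo2})]
The categories were constructed in Proposition \ref{PropEx}. Part 1 follows from Propositions \ref{PropCh} and \ref{PropRec}, and part 3 is Proposition \ref{PropUn}.

The condition in part 2 is necessary by Proposition \ref{PropEq}. If it holds, then $w$ maps $\Phi(\chi,X)$ onto $\Phi'=\Phi(\chi',X')$. The group $W_{\Phi'}\subseteq W_J$ fixes $\chi'$, $X'$ and $\zeta$. Multiplying $w$ by one of its elements, we may assume that $x\mapsto wx+\zeta$ maps $X^+$ onto $X'^+$. Now Proposition \ref{PropEq} applies.
\end{proof}

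\begin{proof}[Proof (of Theorem \ref{Theo1})]
By Proposition \ref{PropUn}, a pair $(\eps,x)$ with normalized $\eps$ is admissible iff $\cM(\eps,x+P)$ is unitarizable and $x\in(x+P)^+$. By Section \ref{SubTK}, equivalences between these categories may be taken unitary. So part 1 and the criterion for Morita equivalence follow from Theorem \ref{Theo2}.

Two spaces are isomorphic iff some equivalence sends $L_\eps(x)$ to $L_{\eps'}(x')$. Suppose that $x'=wx+\zeta$, with $w\in W_J$, $w\eps=\eps'$ and $\zeta\in R_J^\perp$. Then $y\mapsto wy+\zeta$ matches the two root subsystems and sends the dominant point $x$ to the dominant point $x'$. So it maps $(x+P)^+$ onto $(x'+P)^+$. The criterion for isomorphism now follows from Proposition \ref{PropEq}.
\end{proof}

The equivariant Picard group consists of the classes of equivariant self-equivalence bimodules. Proposition \ref{PropEq} and Section \ref{SubTK} determine it.

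\begin{Cor}
Let $(\eps,x)$ be admissible, with support $J$ and $\Phi=\{\alpha\in R_J\mid\eps^\alpha=1\}$. The equivariant Picard group of $\X(\eps,x)$ is the group of affine maps $y\mapsto wy+\zeta$ of $\fa$ such that
\[w\in W_J,\quad w\eps=\eps,\quad w\Phi^+=\Phi^+,\quad\zeta\in R_J^\perp,\quad wx+\zeta\in x+P.\]
\end{Cor}

\noindent\emph{Remarks:}
\begin{enumerate}
\item For the Podle\'s sphere with parameter $x$, the group is $\Z$ if $x=\infty$, it is $\Z_2$ if $x\in\frac12\Z$, and it is trivial otherwise. The corollary in Section 2 of the February 2011 arXiv version of \cite{DC1} lists the half-integers under the trivial case. At $x=\frac12$, however, the Morita equivalence between the parameters $\frac12$ and $-\frac12$ is a non-trivial self-equivalence.

\item In higher rank, a space with the spectral decomposition of the full flag manifold need not have the fusion rules of the maximal torus. Let $B$ be the equatorial Podle\'s sphere, graded by its equivariant antipodal automorphism. The invariants of $B\otimes M_2(\C)$ are spanned by $1$ and an odd self-adjoint unitary, coming from the spin $1$ component of $B$. The graded tensor product $B\hat\otimes B$ is a quantum homogeneous space of $SU_q(2)\times SU_q(2)$ with the spectral decomposition of $S^2\times S^2$. In $(B\hat\otimes B)\otimes M_2(\C)\otimes M_2(\C)$ the two odd unitaries anticommute, so the invariants form a copy of $M_2(\C)$. The fusion rules of the torus would give $\C^4$.
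\end{enumerate}

\end{document}
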